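# Plurigenera and the minimal canonical class as symplectic invariants

Claude

*Autonomous unpublished manuscript*

## Introduction.

Let $X$ be a smooth complex projective variety of dimension $n\ge 2$, birational to a smooth projective variety $X_0$ with nef canonical class. Write
$$K_X=M_X+N_X,\qquad N_X=\sum a_iF_i ,$$
where the $F_i$ are the prime divisors contracted by $X\dashrightarrow X_0$ and the $a_i>0$ are their discrepancies. We call $M_X$ the *minimal canonical class*, and we call $X$ *admissible* if $M_X$ is nef.

Every non-ruled surface is admissible. So is every $X$ with a birational morphism $\pi\colon X\to X_0$, and then $M_X=\pi^*K_{X_0}$. So is every variety of general type which has a smooth minimal model and maps holomorphically onto its canonical model.

For surfaces, Friedman and Morgan [5] conjectured that diffeomorphisms preserve $\pm M_X$. The calculation of Donaldson polynomials in [4] belongs to the program of recovering such data, and the plurigenera $P_m$, from the smooth structure. That program was completed in [7], [6] and [3]. In dimension three the smooth structure does not even determine the Kodaira dimension [16], and the natural substitute is the symplectic structure. Our results are as follows.

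**Theorem 1.** *Let $X$ and $Y$ be admissible varieties of any dimension, equipped with Kähler forms, and let $f\colon X\to Y$ be a symplectomorphism. Then $f^*M_Y=M_X$ in $H^2(X;\mathbb Q)$. Consequently:*

*(i) $\chi(X_0,mK_{X_0})=\chi(Y_0,mK_{Y_0})$ for all $m$, and $K_{X_0}$ and $K_{Y_0}$ have the same numerical dimension.*

*(ii) If $X$ is of general type, then so is $Y$, and $P_m(X)=P_m(Y)$ for every $m\ge2$.*

A *symplectic deformation equivalence* is a diffeomorphism under which the two Kähler forms are joined by a path of symplectic forms.

**Theorem 2.** *The conclusions of Theorem 1 hold for a symplectic deformation equivalence of admissible varieties in each of the following cases:*

*(i) $X_0$ contains no rational curve of positive canonical degree.*

*(ii) The contracted divisors of $X$ are pairwise disjoint, and so are those of $Y$. For example, $X$ and $Y$ may be blowups of $X_0$ and $Y_0$ along arbitrary smooth subvarieties, not necessarily connected.*

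Uniruledness is a symplectic invariant by the work of Kollár and Ruan; see [9]. Ruan [17] and Wiśniewski [18] showed that many extremal contractions of a smooth variety can be detected symplectically or cohomologically. The closest earlier work is that of Wu [19]. He recovers $\pi^*K_{X_0}$ for a composition $\pi$ of smooth blowups, assuming that the $K$-negative classes with nonzero Gromov–Witten invariants span exactly $\ker\pi_*$. He verifies this assumption for blowups of points, and deduces the invariance of the Kodaira dimension for the resulting threefolds. Theorem 1 puts no condition on the centers, on their normal bundles, or on the rational curves which meet them. It does not require a factorization into blowups.

The proof runs as follows. To a class $\gamma\in H^{2n-2}(X)$ we attach the set $S(\gamma)$ of curve classes which carry a nonzero genus zero invariant with $\gamma$ as an insertion. The main observation holds on every projective manifold: a minimal element of $S(\gamma)$ is nonnegative on each prime divisor orthogonal to $\gamma$. Combined with weak factorization, this identifies the span $\mathcal E$ of the $F_i$ in symplectic terms. It also gives, for each $i$, a class with a nonzero invariant which is zero on $M_X$, negative on $F_i$ and nonnegative on the other $F_j$. These classes suffice to characterize $M_X$ as the largest element of $K_X+\mathcal E$ which is nonnegative on all the sets $S(\gamma)$. This imitates the description of the positive part of a Zariski decomposition as a largest nef subdivisor [2].

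The comparison of absolute and relative invariants that we use is adapted from Maulik–Pandharipande [15] and Hu–Li–Ruan [9]. Related vanishing theorems for special blowups are due to Gathmann [8] and Lai [11].

These theorems fall short of the general question, which asks whether the plurigenera of all varieties of general type are invariant under symplectic deformation. We do not treat singular minimal models or varieties for which $M_X$ is not nef. We allow the symplectic class to vary only in the cases of Theorem 2.

Section 1 contains the comparison of absolute and relative invariants. Section 2 proves the positivity of minimal classes. In Section 3 we identify $\mathcal E$ and $M_X$, and in Section 4 we deduce the two theorems.

## Notation, conventions, and preliminaries.

Varieties are smooth, connected and projective over $\mathbb C$. Cohomology has rational coefficients unless otherwise stated. For $\beta,\beta'\in H_2(V;\mathbb Z)$ we write $\beta'\le\beta$ if $\beta-\beta'$ is the class of an effective $1$-cycle, possibly zero. By considering degrees, we see that each element of a set of effective classes lies above a minimal element of that set.

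All Gromov–Witten invariants are connected and of genus zero. We write $\tau_k(a)$ for the insertion $\psi^k\,\mathrm{ev}^*a$. The algebraic invariants agree with the symplectic ones [14], so they are preserved by symplectic deformation equivalences. The same is true of the Chern classes.

Let $\dim V=n$ and $\gamma\in H^{2n-2}(V)$. Define $S_V(\gamma)=S(\gamma)$ to be the set of $\beta\ne0$ such that
$$\langle\gamma,\tau_{k_2}(a_2),\dots,\tau_{k_m}(a_m)\rangle_\beta\neq0$$
for some $m\ge 1$ and some choice of the remaining insertions. Its elements are effective.

**Lemma 0.1.** *If $\beta\in S(\gamma)$, then $K_V\cdot\beta<0$.*

*Proof.* Choose a nonzero invariant as above with $m$ least. Suppose that one of the remaining insertions is $\tau_0(a)$ with $a\in H^0\oplus H^1$. The Albanese map is constant on a curve of genus zero, so $\mathrm{ev}_j^*a$ is independent of $j$. The string equation therefore expresses our invariant as a signed sum of invariants with $m-1$ insertions. In each of them some $\tau_{k_j}(a_j)$ has become $\tau_{k_j-1}(a\,a_j)$, and $\gamma$ is unchanged. This contradicts the choice of $m$.

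Thus each remaining insertion has real degree at least two. Comparison with the virtual dimension gives
$$n-3-K_V\cdot\beta+m\ \ge\ (n-1)+(m-1),$$
so that $-K_V\cdot\beta\ge1$. ∎

Now let $X$ and $X_0$ be as in the introduction. Let $p\colon X'\to X$ and $q\colon X'\to X_0$ be a common resolution, and let $F_1,\dots,F_k$ be the contracted divisors.

**Lemma 0.2.** *The classes of the $F_i$ are linearly independent, and $b_2(X)=b_2(X_0)+k$. If $X$ is admissible, then $p^*M_X=q^*K_{X_0}$.*

*Proof.* Write $K_{X'}=p^*K_X+A=q^*K_{X_0}+B$. The divisors $A$ and $B$ are effective, and their supports are the exceptional loci of $p$ and $q$. We have $p_*B=N_X$, and $A-B$ is $p$-nef. By the negativity lemma [10, 3.39], $B\ge A$. Hence every $p$-exceptional divisor is $q$-exceptional. Now $H^2(X')$ is the direct sum of $p^*H^2(X)$ and a space with basis the $p$-exceptional primes, and likewise for $q$. The first two statements follow.

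The class $p^*M_X-q^*K_{X_0}$ is represented by $G=B-A-p^*N_X$. This divisor is exceptional for $p$, and so also for $q$. Since $-G$ is $p$-nef, $G\ge0$. If $M_X$ is nef, then $G$ is $q$-nef, so $G\le0$. ∎

## 1. Absolute and relative invariants.

Let $\iota\colon Z\hookrightarrow V$ be a smooth connected subvariety of codimension $r\ge1$, with normal bundle $\nu$. Let $p\colon\tilde V\to V$ be the blowup of $Z$, with exceptional divisor $E$. For $r=1$ this means that $\tilde V=V$ and $E=Z$.

Fix $\gamma\in H^{2n-2}(V)$ with $\gamma|_Z=0$. This condition is automatic if $r\ge2$, and it says that $\gamma\cdot Z=0$ if $r=1$.

Consider the relative invariants of $(\tilde V,E)$ in which one interior insertion is $p^*\gamma$ and the other interior insertions are descendants of classes pulled back from $V$. The contact orders, and the classes on $E$ inserted at the contact points, are arbitrary. Let $R(\gamma)=R_{V,Z}(\gamma)$ be the set of classes $\tilde\beta\ne0$ for which one of these invariants is nonzero.

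The class $\tilde\beta$ of a relative stable map is effective and satisfies $E\cdot\tilde\beta\ge0$. Since $E$ is negative on every curve contracted by $p$, such a class has the property
$$\tilde\beta\neq0\ \Longrightarrow\ p_*\tilde\beta\ne0. \tag{1}$$

**Proposition 1.1.**

*(i) For each $\beta\in S(\gamma)$ there is a $\tilde\beta\in R(\gamma)$ with $p_*\tilde\beta\le\beta$.*

*(ii) For each $\tilde\beta\in R(\gamma)$ there is a $\beta\in S(\gamma)$ with $\beta\le p_*\tilde\beta$.*

*Proof.* We use the family $\mathrm{Bl}_{Z\times0}(V\times\mathbb A^1)$. Its special fiber is $\tilde V\cup_EQ$, where $Q=\mathbb P(\nu\oplus\mathcal O)$.

The degeneration formula [13], [12] writes an invariant of $V$ in class $\beta$ as a sum over bipartite trees. The vertices are connected relative maps to $(\tilde V,E)$ or to $(Q,E)$, and the edges are matching contact points. The images in $V$ of the classes of the vertices are effective and add up to $\beta$. A tree contributes a positive multiple of the product of the relative invariants of its vertices, contracted along the diagonal of $E$ at each edge.

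Lift $\gamma$ to the family by pullback from $V$. This lift vanishes on $Q$, so in a nonzero term $\gamma$ lies on a vertex $v$ mapping to $\tilde V$. If $\beta\neq 0$, the class of $v$ is nonzero. Indeed, otherwise $v$ would have no edges and would be the whole tree. Lifting all the other insertions by pullback as well, we obtain (i).

For (ii), let $h\in H^2(E)$ be the relative hyperplane class. The space $H^*(E)$ is spanned by the classes $h^j\theta$, with $0\le j<r$ and $\theta\in H^*(Z)$. Give a contact point of order $\mu$ carrying $h^j\theta$ the *weight*
$$d=r(\mu-1)+j.$$
The weight determines $\mu$ and $j$. We describe a relative invariant by listing its contact points. When $r=1$, and only then, we allow contact points of order one carrying the class $1$ to be omitted from the list.

Consider all nonzero invariants of the type defining $R(\gamma)$ whose class is nonzero and has image $\le p_*\tilde\beta$ in $V$. Choose one of them, $I$, together with its list, so as to minimize the following quantities lexicographically:

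1. the degree of the image class $\beta$ with respect to an ample divisor on $V$;
2. the number of interior insertions;
3. the length $l$ of the list;
4. the sum of the weights in the list.

Let the listed points have data $(\mu_i,h^{j_i}\theta_i)$ and weights $d_i$. Let $J$ be the absolute invariant of $V$ in class $\beta$ whose insertions are the interior insertions of $I$ together with
$$\tau_{d_1}(\iota_*\theta_1),\ \dots,\ \tau_{d_l}(\iota_*\theta_l).$$
We claim that $J$ is a nonzero multiple of $I$. This will prove (ii), since $\beta\neq0$ by (1).

Apply the degeneration formula to $J$. Lift the old insertions by pullback. Lift the $l$ new ones to classes supported on the proper transform of $Z\times\mathbb A^1$, which misses $\tilde V$ and meets $Q$ in the zero section.

Consider a tree with nonzero contribution. By the first minimality condition, the class of $v$ maps to $\beta$. By (1), no other vertex maps to $\tilde V$. Thus every other vertex has exactly one edge, of some order $\mu$, and its class is $\mu$ times that of a line in a fiber of $Q\to Z$. By the second minimality condition, all the old insertions lie on $v$.

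Each vertex mapping to $Q$ imposes a class in $H^*(E)$ at the corresponding contact point of $v$. If the vertex has no interior marked point, its virtual dimension is $\dim Z+r\mu+r-2$. The class it imposes then has complex degree $1-r\mu$. This class vanishes unless $r=\mu=1$, in which case it is $1$ and the contact point may be omitted from the list. The third minimality condition now forces the $l$ new insertions to lie on $l$ distinct vertices.

A vertex of order $\mu$ with the single insertion $\tau_d(\iota_*\theta)$ imposes a class $\xi\theta$, where $\xi\in H^*(E)$ has complex degree $d-r(\mu-1)$. Write
$$\xi=\sum_{j<r}h^j\xi_j,\qquad \xi_j\in H^{2(d-r(\mu-1)-j)}(Z).$$
Every term of $\xi\theta$ has weight at most $d$. For the unique pair $(\mu,j)$ of weight $d$, the coefficient $\xi_j$ is a number. Restriction to a fiber of $Q\to Z$ shows that it is the degree $\mu$ invariant
$$\big\langle\tau_d(\mathrm{pt})\,\big|\,(\mu,h^{r-1-j})\big\rangle^{(\mathbb P^r,\,\mathbb P^{r-1})}.$$
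This invariant is nonzero, by the computation in [9, §7].

By the fourth minimality condition, a term vanishes if the weight has dropped at any one of the $l$ points. In the remaining term the class of $v$ is that of $I$, because a class on $\tilde V$ is determined by its image in $V$ and its degree on $E$. This term is a nonzero multiple of $I$. ∎

**Corollary 1.2.** *Let $Z$ be a smooth connected divisor with $\gamma\cdot Z=0$. If $\beta$ is minimal in $S(\gamma)$, then $Z\cdot\beta\ge0$.*

*Proof.* By (1.1) there are $\tilde\beta\in R(\gamma)$ and $\beta'\in S(\gamma)$ with $\beta'\le\tilde\beta\le\beta$. Minimality gives $\tilde\beta=\beta$, and $Z\cdot\tilde\beta\ge0$. ∎

**Corollary 1.3.** *Suppose that $r\ge2$, and let $\gamma\in H^{2n-2}(V)$ be arbitrary.*

*(i) For each $\beta\in S_V(\gamma)$ there is a $\tilde\beta\in S_{\tilde V}(p^*\gamma)$ with $p_*\tilde\beta\le\beta$.*

*(ii) For each $\tilde\beta\in S_{\tilde V}(p^*\gamma)$ there is a $\beta\in S_V(\gamma)$ with $\beta\le p_*\tilde\beta$.*

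*(iii) Every minimal element of $S_V(\gamma)$ is the image of a minimal element of $S_{\tilde V}(p^*\gamma)$.*

*Proof.* We have $p^*\gamma|_E=0$ and $R_{V,Z}(\gamma)\subseteq R_{\tilde V,E}(p^*\gamma)$. Thus (i) follows by applying (1.1)(i) to $(V,Z)$ and then (1.1)(ii) to $(\tilde V,E)$.

For (ii), recall that $H^*(\tilde V)$ is spanned by pullbacks from $V$ and pushforwards from $E$. So there is a nonzero invariant in class $\tilde\beta$, containing $p^*\gamma$, in which each insertion is a descendant of a class of one of these two kinds. Degenerate $\tilde V$ to the normal cone of $E$. Lift the classes of the first kind by pullback, and those of the second kind to the proper transform of $E\times\mathbb A^1$. In a nonzero term, the vertex carrying $p^*\gamma$ has only insertions of the first kind. Its class therefore lies in $R_{V,Z}(\gamma)$, and it is $\le\tilde\beta$. Now apply (1.1)(ii) to $(V,Z)$.

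For (iii), let $\beta$ be minimal. Choose $\tilde\beta$ as in (i), and replace it by a minimal element below it. By (ii), some element of $S_V(\gamma)$ is $\le p_*\tilde\beta\le\beta$. Hence $p_*\tilde\beta=\beta$. ∎

## 2. Minimal classes.

The results of this section hold for every smooth projective variety $V$.

**Theorem 2.1.** *Let $\beta$ be a minimal element of $S(\gamma)$. Then $K_V\cdot\beta<0$, and $D\cdot\beta\ge0$ for every prime divisor $D$ with $\gamma\cdot D=0$.*

*Proof.* The first statement is (0.1). For the second, choose a composition $\rho\colon V'\to V$ of blowups along smooth centers such that all components $D_j$ of $\rho^*D$ are smooth. By repeated use of (1.3)(iii), we have $\beta=\rho_*\beta'$ with $\beta'$ minimal in $S_{V'}(\rho^*\gamma)$.

Each $\rho_*D_j$ is either $D$ or $0$, so $\rho^*\gamma\cdot D_j=0$. By (1.2), $D_j\cdot\beta'\ge0$ for all $j$. Thus $D\cdot\beta=\rho^*D\cdot\beta'\ge0$. ∎

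To make use of (2.1) we need to know when $S(\gamma)$ is nonempty. For a nef class $L$ on $V$, set
$$W(V,L)=\{\gamma\in H^{2n-2}(V):\ \text{no }\beta\in S(\gamma)\text{ has }L\cdot\beta=0\}.$$
This is a linear subspace, because it is defined by the vanishing of invariants which are linear in $\gamma$. It contains
$$W(V,0)=\{\gamma: S(\gamma)=\emptyset\}.$$

**Proposition 2.2.** *Let $p\colon\tilde V\to V$ be the blowup of a smooth connected subvariety $Z$ of codimension $r\ge2$. Then $W(\tilde V,p^*L)=p^*W(V,L)$.*

*Proof.* Since $L$ is nef, an effective class below a class of $L$-degree zero also has $L$-degree zero. So (1.3)(i) and (ii) show that $\gamma\in W(V,L)$ if and only if $p^*\gamma\in W(\tilde V,p^*L)$.

The subspace $p^*H^{2n-2}(V)$ is the orthogonal complement of $E$. It remains to show that a class $\tilde\gamma$ with $\tilde\gamma\cdot E\neq0$ does not lie in $W(\tilde V,p^*L)$.

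Let $\ell$ be the class of a line in a fiber of $E\to Z$. The stable maps of class $\ell$ are these lines. They are unobstructed, because $T_{\tilde V}$ restricts on each of them to
$$\mathcal O(2)\oplus\mathcal O(1)^{r-2}\oplus\mathcal O^{n-r}\oplus\mathcal O(-1).$$
The two-pointed moduli space maps birationally onto $E\times_ZE$. Hence
$$\langle\tilde\gamma,(-E)^{r-1}\rangle_\ell=\tilde\gamma\cdot E\ne0 .$$
Thus $\ell\in S(\tilde\gamma)$, and $p^*L\cdot\ell=0$. ∎

## 3. The contracted divisors and the minimal canonical class.

In this section $X$ is admissible. We write $K=M+N$ with $N=\sum a_iF_i$, and we let $\mathcal E\subseteq H^2(X)$ be the span of the $F_i$.

**Proposition 3.1.** $\ \mathcal E^\perp=W(X,0)=W(X,M)$.

*Proof.* Let $\gamma\in\mathcal E^\perp$, and suppose that $S(\gamma)$ is nonempty. Take a minimal element $\beta$. By (2.1), $N\cdot\beta\ge0$ and $K\cdot\beta<0$. Thus $M\cdot\beta<0$, which is impossible because $M$ is nef. Hence
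$$\mathcal E^\perp\subseteq W(X,0)\subseteq W(X,M).$$
By (0.2), the first of these spaces has dimension $b_2(X_0)$. It suffices to show that the last one does too.

The weak factorization theorem [1, 0.1.1 and 0.3.1] provides smooth projective varieties
$$X=V_0,\ V_1,\ \dots,\ V_s=X_0$$
in which, for each consecutive pair, one variety is the blowup of the other along a smooth connected center. Moreover, for each $i$, at least one of the birational maps from $V_i$ to $X$ and to $X_0$ is a morphism. Let $L_i$ be the corresponding pullback of $M$ or of $K_{X_0}$.

Each $L_i$ is nef. By (0.2), all the $L_i$ have the same pullback to a common resolution. So they correspond under each blowup in the chain, and (2.2) shows that $\dim W(V_i,L_i)$ is independent of $i$.

Since $K_{X_0}$ is nef, (0.1) shows that $S(\gamma)$ is empty for every class $\gamma$ on $X_0$. Thus $W(X_0,K_{X_0})=H^{2n-2}(X_0)$, which has dimension $b_2(X_0)$. ∎

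Let $\Sigma\subseteq H_2(X;\mathbb Z)$ be the union of all the sets $S(\gamma)$.

**Corollary 3.2.** *For each $i$ there is a class $\beta_i\in\Sigma$ such that*
$$M\cdot\beta_i=0,\qquad N\cdot\beta_i<0,\qquad F_j\cdot\beta_i\ge0\quad(j\ne i).$$

*Proof.* Choose $\gamma_i$ with $\gamma_i\cdot F_j=\delta_{ij}$. By (3.1), $S(\gamma_i)$ contains a class of $M$-degree zero. Let $\beta_i$ be a minimal element of $S(\gamma_i)$ below it. Then $M\cdot\beta_i=0$ as well. The two inequalities follow from (2.1), since $N\cdot\beta_i=K\cdot\beta_i$. ∎

These classes can replace actual curves in the negativity lemma.

**Lemma 3.3.** *Let $e=\sum e_iF_i$. If $e\cdot\beta_i\ge0$ for all $i$, then $e_i\le0$ for all $i$.*

*Proof.* Let $\lambda$ be the largest of the ratios $e_j/a_j$, attained at $j=i$, and suppose that $\lambda>0$. Then $\lambda N-e$ is a nonnegative combination of the $F_j$ with $j\ne i$. Hence $e\cdot\beta_i\le\lambda N\cdot\beta_i<0$, a contradiction. ∎

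Define
$$\mathcal N=\{D\in K+W(X,0)^\perp:\ D\cdot\beta\ge0\ \text{ for all }\beta\in\Sigma\}\subseteq H^2(X).$$
This set depends only on $K$, the Poincaré pairing and the Gromov–Witten invariants of $X$.

**Theorem 3.4.** *The class $M$ lies in $\mathcal N$, and for every $D\in\mathcal N$ the difference $M-D$ is a nonnegative combination of the $F_i$. In particular, for every Kähler class $\omega$, the function $D\mapsto D\cdot\omega^{n-1}$ attains its maximum on $\mathcal N$ at $M$ and nowhere else.*

*Proof.* By (3.1), $W(X,0)^\perp=\mathcal E$. The class $M=K-N$ is nef, so it lies in $\mathcal N$.

If $D\in\mathcal N$, then $e=D-M$ lies in $\mathcal E$, and $e\cdot\beta_i=D\cdot\beta_i\ge0$ for all $i$. Now apply (3.3). The last statement follows because $F_i\cdot\omega^{n-1}>0$. ∎

## 4. Proofs of Theorems 1 and 2.

Let $f\colon X\to Y$ be a symplectic deformation equivalence of admissible varieties. Use $f$ to identify their homology and cohomology. The Chern classes and the sets $S(\gamma)$ then agree. So do $\Sigma$ and $\mathcal N$, and by (3.1) so does $\mathcal E$.

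*Proof of Theorem 1.* The two Kähler classes coincide. By (3.4), each of $M_X$ and $M_Y$ is the unique maximum of the same function on the same set. Thus $M_X=M_Y$.

Let $p$ and $q$ be as in (0.2). Pullback by a birational morphism of smooth varieties preserves the cohomology of a line bundle. Therefore
$$\chi(X_0,mK_{X_0})=\chi(X',m\,p^*M_X)=\int_X e^{mM_X}\,\mathrm{td}(X).$$
The right side is the same for $X$ and $Y$. The numerical dimension of $K_{X_0}$ is the largest $j$ such that $M_X^j\ne0$, so it too is the same for $X$ and $Y$. This proves (i).

The variety $X$ is of general type exactly when $M_X^n>0$. In that case $K_{X_0}$ is nef and big, and the Kawamata–Viehweg vanishing theorem gives
$$P_m(X)=P_m(X_0)=\chi(X_0,mK_{X_0})\qquad(m\ge2).$$
The same holds for $Y$, and (ii) follows. ∎

*Proof of Theorem 2.* By the preceding proof, it is enough to show that the class
$$e=M_X-M_Y=N_Y-N_X\in\mathcal E$$
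is zero.

*Case (i).* We may take $p\colon X'\to X$ to be a composition of blowups along smooth centers. Every map $\mathbb P^1\to X$ then lifts to $X'$, since a projective bundle over $\mathbb P^1$ has a section. By (0.2) and the hypothesis on $X_0$, the class $M_X$ has degree zero on every rational curve in $X$. Hence it vanishes on $\Sigma$.

Let $\beta_j'\in\Sigma$ be the classes given by (3.2) for $Y$. Both $M_X$ and $M_Y$ vanish on them, so $e\cdot\beta'_j=0$ for all $j$. Applying (3.3) on $Y$ to $e$ and to $-e$, we get $e=0$.

*Case (ii).* We first show that there is no relation $\sum c_iF_i^2=0$ in $H^4(X;\mathbb R)$ with the $c_i$ nonnegative and not all zero.

Given such coefficients, let $d\le n-2$ be the largest dimension of the image under $q$ of the support of $p^*F_i$, taken over those $i$ with $c_i>0$. Cut $X'$ by the pullbacks of $d$ general hyperplane sections of $X_0$ and by $n-2-d$ general hyperplane sections of $X'$. The result is a smooth surface $T$ on which $q$ is generically finite. For each $i$ with $c_i>0$, the divisor $p^*F_i|_T$ is contracted by $q$, and at least one of these divisors is nonzero. By the Hodge index theorem,
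$$\sum c_i\,(p^*F_i)^2\cdot T<0.$$
So there is no such relation.

It follows, by separating the origin from the convex hull of the $F_i^2$, that there is a class $\xi\in H^{2n-4}(X;\mathbb R)$ with $F_i^2\cdot\xi>0$ for all $i$. Since the $F_i$ are disjoint, the form
$$(a,b)=a\cdot b\cdot\xi$$
is positive definite on $\mathcal E$, and the $F_i$ are an orthogonal basis. The contracted divisors of $Y$ are also disjoint, so they are a second orthogonal basis for the same form.

Apply (3.4) on $X$ to $M_Y\in\mathcal N$. It shows that, in the first basis, each coordinate of $N_Y$ is at least the corresponding coordinate of $N_X$, which is positive. Thus
$$(N_Y,N_Y)\ge(N_X,N_X),$$
with equality only if $N_Y=N_X$. The same argument on $Y$, in the second basis, gives the opposite inequality. Hence $e=0$. ∎

**Remark.** The obstacle to treating a singular minimal model lies in (3.1). The inclusion $\mathcal E^\perp\subseteq W(X,M)$ uses only that $M$ is nef. The reverse inclusion is a nonvanishing statement, which we obtained by factorizing down to a smooth $X_0$. We have not proved it for the divisors over an arbitrary terminal singularity.

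## References

[1] D. Abramovich, K. Karu, K. Matsuki and J. Włodarczyk, *Torification and factorization of birational maps*, J. Amer. Math. Soc. 15 (2002).

[2] T. Bauer, *A simple proof for the existence of Zariski decompositions on surfaces*, J. Algebraic Geom. 18 (2009).

[3] R. Brussee, *The canonical class and the $C^\infty$ properties of Kähler surfaces*, New York J. Math. 2 (1996).

[4] R. Friedman, *Vector bundles and $SO(3)$-invariants for elliptic surfaces III: The case of odd fiber degree*, alg-geom/9308004.

[5] R. Friedman and J. W. Morgan, *Algebraic surfaces and 4-manifolds: some conjectures and speculations*, Bull. Amer. Math. Soc. 18 (1988).

[6] R. Friedman and J. W. Morgan, *Algebraic surfaces and Seiberg–Witten invariants*, J. Algebraic Geom. 6 (1997).

[7] R. Friedman and Z. Qin, *On complex surfaces diffeomorphic to rational surfaces*, Invent. Math. 120 (1995).

[8] A. Gathmann, *Gromov–Witten invariants of blow-ups*, J. Algebraic Geom. 10 (2001).

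[9] J. Hu, T.-J. Li and Y. Ruan, *Birational cobordism invariance of uniruled symplectic manifolds*, Invent. Math. 172 (2008).

[10] J. Kollár and S. Mori, *Birational Geometry of Algebraic Varieties*, Cambridge University Press, 1998.

[11] H.-H. Lai, *Gromov–Witten invariants of blow-ups along submanifolds with convex normal bundles*, Geom. Topol. 13 (2009).

[12] A.-M. Li and Y. Ruan, *Symplectic surgery and Gromov–Witten invariants of Calabi–Yau 3-folds*, Invent. Math. 145 (2001).

[13] J. Li, *A degeneration formula of GW-invariants*, J. Differential Geom. 60 (2002).

[14] J. Li and G. Tian, *Comparison of algebraic and symplectic Gromov–Witten invariants*, Asian J. Math. 3 (1999).

[15] D. Maulik and R. Pandharipande, *A topological view of Gromov–Witten theory*, Topology 45 (2006).

[16] R. Răsdeaconu, *The Kodaira dimension of diffeomorphic Kähler 3-folds*, Proc. Amer. Math. Soc. 134 (2006).

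[17] Y. Ruan, *Symplectic topology and extremal rays*, Geom. Funct. Anal. 3 (1993).

[18] J. A. Wiśniewski, *Cohomological invariants of complex manifolds coming from extremal rays*, Asian J. Math. 2 (1998).

[19] J. Wu, *On the symplectic deformation invariance of Kodaira dimension for threefolds*, arXiv:2611.37066.
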